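\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\cN{\mathcal N}
\def\cJ{\mathcal J}
\def\cT{\mathcal T}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cL{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\sc Fluid-poroelastic structure interaction with a moving interface: well-posedness without regularization or damping, and a sharp stability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations coupled across a moving interface to the dynamic Biot equations, in two and three dimensions. The skeleton is purely elastic and no term is regularized. When the interface carries a reticular plate, we prove that all smooth compatible data generate a unique smooth local solution, which depends Lipschitz continuously on the data. When the two media are in direct contact, we prove the same under an explicit algebraic condition on the initial state of the interface. We also prove that the problem is ill-posed in the sense of Hadamard when this condition is strictly violated. For a flat interface in three dimensions, with no filtration and no effective normal load, the threshold is a critical slip speed, which we compute for every friction coefficient. The problem is well-posed below this speed and ill-posed above it.
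\end{abstract}

\section{Introduction and motivation}

This paper concerns the flow of an incompressible, viscous fluid over a fluid-saturated elastic solid. The free fluid obeys the Navier-Stokes equations, the solid obeys the Biot equations, and the two meet along an interface that moves with the solid. Such fluid-poroelastic structure interaction (FPSI) models are used for arterial walls and bioartificial organs; see \cite{KCM} and the references there.

Kuan, \v{C}ani\'c and Muha \cite{KCM} observed that finite energy does not suffice to give a meaning to the weak formulation of this problem. They mollified the Biot displacement in the offending terms and constructed weak solutions of the modified problem. In two dimensions, with a plate on the interface and a viscoelastic skeleton, they showed that these solutions converge to a classical solution of the original problem, \emph{provided that one exists}. The construction has since been carried over to three dimensions \cite{BCM} and to direct contact \cite{KCM2}. Two basic questions remain. Does the original problem have solutions? Are the plate and the viscoelasticity conveniences, or are they needed?

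We answer these questions for Biot's classical, purely elastic skeleton.
\begin{enumerate}
\item {\bf With a plate}, the original problem is locally well-posed for smooth compatible data of any size. Neither regularization nor viscoelasticity is needed.
\item {\bf In direct contact}, the answer depends on the state of the interface. We attach to each point a $d\times d$ matrix $M(z,k)$. The problem is well-posed if $\det M$ has no zero in $\re z\ge0$, and ill-posed if it has a zero in $\re z>0$.
\item {\bf Both cases occur}, and we compute the thresholds. The critical shear stress is arbitrarily small compared with the shear modulus when the friction coefficient is small or large. So the ill-posedness is not an effect of large strain.
\end{enumerate}

The proofs rest on one observation. The coupling conditions express the fluid traction through the \emph{traces} of the fluid velocity and the pore pressure, with no derivatives. Both traces gain regularity from diffusion. To leading order the system is therefore triangular: the elastic waves drive the fluid and the pore pressure, and the feedback is of lower order. What remains is a boundary value problem for the Lam\'e system. In it the Beavers-Joseph-Saffman friction plays two opposite roles. It damps the surface waves, which provides exactly the boundary regularity needed to move the fluid domain. But the friction force also turns with the interface, and it feeds the surface waves when the slip is fast. The stability condition measures the balance between these two effects.

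\section{Literature review}

For a {\bf fixed interface}, the Stokes-Biot and Navier-Stokes-Biot systems were studied in \cite{Sho,Ces,BCMW,AGW}. Binz, Hieber and Roy \cite{BHR} recently proved strong well-posedness in three dimensions, globally for small data, for a viscoelastic skeleton and a fixed interface. The terms responsible for our instability come from the motion of the interface and are absent there.

For a {\bf moving interface}, the closest works are \cite{KCM,BCM,KCM2}. They allow a purely elastic skeleton, but they construct weak solutions of regularized problems. To our knowledge, there is no earlier existence result for the unregularized problem with an undamped skeleton, and no earlier ill-posedness result for it.

For an {\bf impermeable elastic body} in a viscous fluid, local existence goes back to Coutand and Shkoller \cite{CS}. The works \cite{KT,RV} use the hidden boundary regularity of the wave equation \cite{LLT}, as we do. In those problems the fluid prescribes the velocity of the solid boundary. Here it prescribes a traction, for which the corresponding regularity is false in general and has to be extracted from the friction.

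Our stability condition is the uniform Lopatinskii condition of Kreiss and Sakamoto \cite{Kre,Sak} for the reduced problem. We also use ellipticity with a parameter \cite{AV}, Angenent's parameter trick \cite{Ang}, and growing wave packets in the tradition of Lax \cite{Lax}; see \cite{Met} for nonlinear Hadamard instability. The two mechanisms of instability have relatives in solid mechanics: Biot's surface instability \cite{Bio}, and the flutter caused by Coulomb friction or follower loads \cite{Ren,Ada,Big}.

\section{Description of the main problem}

Let $d\in\{2,3\}$ and write $x=(x',x_d)$ with $x'\in\mathbb T=(\R/2\pi\mathbb Z)^{d-1}$. The reference domains and the reference interface are
\[
\Omega_b=\mathbb T\times(0,R),\qquad \Omega_f=\mathbb T\times(-R,0),\qquad \Gamma=\mathbb T\times\{0\},
\]
and the walls are $\Gamma_b=\{x_d=R\}$ and $\Gamma_f=\{x_d=-R\}$. The model is that of \cite{KCM,BCM} with the viscoelastic coefficients set to zero. We allow volume forces, and we replace the lateral walls by periodicity. The constants $\rho_b,\mu_e,\lambda_e,c_0,\alpha,\kappa,\nu,\beta,\rho_p$ are positive.

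\subsection{The Biot equations on a moving domain}

Let $\eta$ be the displacement and $p$ the pore pressure, both defined on $\Omega_b$. Put
\[
\Phi=\mathrm{Id}+\eta,\qquad A_b=\cof\nabla\Phi,\qquad K=\kappa\,\frac{A_b^{T}A_b}{\det\nabla\Phi},\qquad \sigma_e(\eta)=2\mu_eD(\eta)+\lambda_e(\dv\eta)I,
\]
where $D$ is the symmetrized gradient. The Piola-Kirchhoff stress is $S_b=\sigma_e(\eta)-\alpha pA_b$. The filtration velocity on $\Omega_b(t)=\Phi(t,\Omega_b)$ is $q=-\kappa\nabla(p\circ\Phi^{-1})$. Pulled back to $\Omega_b$, the Biot equations are
\begin{align}
\rho_b\partial_{tt}\eta-\dv\sigma_e(\eta)+\alpha A_b\nabla p&=f_b,\label{B1}\\
c_0\partial_tp-\dv\big(K\nabla p-\alpha A_b^T\partial_t\eta\big)&=f_p.\label{B2}
\end{align}

\subsection{The Navier-Stokes equations on a moving domain}

The fluid fills the part $\Omega_f(t)$ of the container $\mathbb T\times(-R,R)$ that lies below $\Gamma(t)=\Phi(t,\Gamma)$. Its velocity $u$ and pressure $\pi$ satisfy
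\[
\partial_tu+(u\cdot\nabla)u=\dv\sigma_f+f_f,\qquad \dv u=0,\qquad \sigma_f=2\nu D(u)-\pi I .
\]

\subsection{The coupling conditions}

On the interface put
\[
\cN=A_be_d,\qquad \cJ=|\cN|,\qquad n=\cN/\cJ,\qquad \Pi=I-n\otimes n,\qquad \xi=\partial_t\eta .
\]
Thus $n$ is the unit normal pointing out of the fluid. It depends only on the tangential derivatives of $\eta$. Conservation of mass, the Beavers-Joseph-Saffman condition and the balance of pressure read
\begin{equation}\label{coupling}
u\cdot n=(q+\xi)\cdot n,\qquad \Pi\sigma_fn=\beta\Pi(\xi-u),\qquad -\sigma_fn\cdot n+\tfrac12|u|^2=p .
\end{equation}
By the last two conditions, the net force on the interface is
\begin{equation}\label{T}
\cT:=S_be_d-\sigma_f\cN=\sigma_e(\eta)e_d+P\cN-\beta\cJ\Pi V,
\end{equation}
where
\[
V=\xi-u,\qquad P=(1-\alpha)p-\tfrac12|u|^2
\]
are the {\bf relative velocity} and the {\bf effective pressure}. We consider two ways of closing the system on $\Gamma$:
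\begin{align}
&\text{{\bf Problem (P)}, reticular plate:}&&\eta=\omega e_d,\quad \rho_p\partial_{tt}\omega+\Delta^2\omega=\cT\cdot e_d;\label{P}\\
&\text{{\bf Problem (D)}, direct contact:}&&\cT=0.\label{D}
\end{align}

\subsection{The initial and boundary conditions}

We impose $\eta=0$ and $p=0$ on $\Gamma_b$, and $u=0$ on $\Gamma_f$. At $t=0$ we prescribe $(\eta,\partial_t\eta,p,u)=(\eta_0,\xi_0,p_0,u_0)$.

\subsection{Preview of the main results}

Informally, our results are the following. The precise statements are Theorems \ref{WP}, \ref{IP} and \ref{TH}.

\begin{theorem}[Well-posedness]
Problem (P) is locally well-posed for all smooth compatible data. So is Problem (D), if the initial state of the interface is stable at every point.
\end{theorem}

\begin{theorem}[Ill-posedness]
If the initial state is unstable at one point, then arbitrarily small changes of the volume forces in Problem (D) produce arbitrarily large solutions in arbitrarily short times. For a flat interface in three dimensions with $P=0$ and $V\cdot n=0$, the state is stable if $|V|<V_c$ and unstable if $|V|>V_c$, where $V_c$ is explicit.
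\end{theorem}

\section{Smooth solutions and statement of the results}

\subsection{Mappings between reference and physical domains}

We describe the fluid domain by a diffeomorphism $\Psi(t):\overline{\Omega_f}\to\overline{\Omega_f(t)}$ with $\Psi=\Phi$ on $\Gamma$ and $\Psi=\mathrm{Id}$ on $\Gamma_f$. Put $v=u\circ\Psi$, and keep the letter $\pi$ for the pulled-back pressure. A superscript $\Psi$ marks a pulled-back differential operator. Let $A_f=\cof\nabla\Psi$. The formula $\cN=A_fe_d$ extends $\cN,\cJ,n,\Pi$ to $\Omega_f$. The matrix $Q=\cJ(\det\nabla\Psi)^{-1}\nabla\Psi^T$ is invertible and satisfies $Qn=e_d$. The fluid equations and the conditions \eqref{coupling} become
\begin{align}
\nabla\Psi^T\big[\partial_tv+((v-\partial_t\Psi)\cdot\nabla^\Psi)v-2\nu\dv^\Psi D^\Psi(v)-f_f\circ\Psi\big]+\nabla\pi&=0&&\text{in }\Omega_f,\label{F1}\\
\dv(A_f^Tv)=A_f:\nabla v&=0&&\text{in }\Omega_f,\label{F2}\\
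e_d\cdot\big(K\nabla p-\alpha A_b^T\partial_t\eta\big)-\big((1-\alpha)\partial_t\eta-v\big)\cdot\cN&=0&&\text{on }\Gamma,\label{I1}\\
Q\big[2\nu D^\Psi(v)n+(p-\tfrac12|v|^2)n-\beta\Pi(\partial_t\Psi-v)\big]-\pi e_d&=0&&\text{on }\Gamma.\label{I2}
\end{align}
In this form $\pi$ enters linearly and with constant coefficients. The {\bf reference system} consists of \eqref{B1}, \eqref{B2}, \eqref{F1}--\eqref{I2}, the wall conditions, and \eqref{P} or \eqref{D}.

\subsection{Smooth solutions and compatible data}

A {\bf smooth solution} on $[0,T]$ is a solution $U=(\eta,p,\Psi,v,\pi)$ of the reference system, $C^\infty$ up to the boundary, for which $\Phi(t)$ and $\Psi(t)$ are orientation-preserving embeddings whose images partition the container. We identify solutions that differ only by the choice of $\Psi$. The {\bf data} are the smooth functions
\[
\cD=(\eta_0,\xi_0,p_0,\Psi_0,v_0;f_b,f_p,f_f),
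\]
where $\Phi_0=\mathrm{Id}+\eta_0$ and $\Psi_0$ are such embeddings. The force $f_f$ is given on the whole container. A function is {\bf flat} if it vanishes to infinite order at $t=0$.

\begin{definition}
The data are {\bf compatible} if some smooth $U_a=(\eta_a,p_a,\Psi_a,v_a,\pi_a)$, defined for $t$ near $0$, takes the initial values and satisfies the reference system up to flat errors.
\end{definition}

Compatibility is necessary for the existence of a smooth solution. Fix a smooth cutoff $\vartheta(x_d)$, equal to $1$ near $0$ and supported in $|x_d|<R/2$. We may take
\[
\Psi_a=\Psi_0+\vartheta\,(\eta_a-\eta_0)|_\Gamma .
\]
After subtracting flat functions, we may assume that the wall conditions hold exactly, and that $\eta_a$ is vertical on $\Gamma$ in Problem (P). We may also assume that \eqref{F2} holds exactly, by the substitution
\begin{equation}\label{divcorr}
v\longmapsto v-A_f^{-T}e_d\int_{-R}^{x_d}\dv(A_f^Tv)\,dx_d .
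\end{equation}

\begin{lemma}\label{jets}
The data determine the Taylor coefficients of $\eta,p,u,\pi$ at $t=0$. Any finite number of the coefficients of $U_a$, in any fixed $C^j$ norm, are locally Lipschitz functions of the compatible data in a sufficiently high $C^{m'}$ norm.
\end{lemma}

\begin{proof}
Suppose that the time derivatives at $t=0$ are known up to order $j+1$ for $\eta$, order $j$ for $p$ and $u$, and order $j-1$ for $\pi$. Equations \eqref{B1} and \eqref{B2} give $\partial_t^{j+2}\eta$ and $\partial_t^{j+1}p$. In $\Omega_f(0)$ the sum $\partial_t^{j+1}u+\nabla\partial_t^j\pi$ is known, and $\partial_t^{j+1}u$ is divergence free and vanishes on $\Gamma_f$. The balance of pressure gives $\partial_t^j\pi$ on $\Gamma(0)$. Hence $\partial_t^j\pi$ solves a Poisson equation with known Dirichlet data on $\Gamma(0)$ and known Neumann data on $\Gamma_f$. This closes the induction. Each step involves only derivatives, smooth functions, and this elliptic problem, whose pull-back depends smoothly on $\Psi_0$.
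\end{proof}

\subsection{The stability condition}

The {\bf state} at $x'\in\Gamma$ is the value at $(0,x')$ of $(\partial_1\Phi,\dots,\partial_{d-1}\Phi,V,P)$. Perturb $\eta$ by $w$ in \eqref{T}, keeping $u$ and $p$ fixed. At $t=0$ the linearization of $-\cT$ has the form $-\sigma_e(w)e_d+Bw$, where $B$ is a first order operator in $(t,x')$ with real coefficients depending on $x'$.

To find its symbol, take $w=e^{zt+ik\cdot x'}h$ on $\Gamma$. Let $\ell$ be the vector tangent to $\Gamma(0)$ with $\ell\cdot\partial_j\Phi_0=k_j$ for $j<d$. The variations of $\cJ$ and $n$ are $i\cJ\,\ell\cdot h$ and $-i(n\cdot h)\ell$. Therefore
\begin{equation}\label{Bsym}
B(x';z,k)=\cJ\Big\{\beta z\Pi+iP(\ell\otimes n-n\otimes\ell)+i\beta\big[\Pi V\otimes\ell+(V\cdot n)\,\ell\otimes n+(V\cdot\ell)\,n\otimes n\big]\Big\}.
\end{equation}
For $\re z>0$ and $k\in\R^{d-1}$, let $w=e^{zt+ik\cdot x'}W(x_d)$ be the solution of $\rho_b\partial_{tt}w=\dv\sigma_e(w)$ in $x_d>0$ that decays in $x_d$ and has $W(0)=h$. Define the Dirichlet-to-Neumann matrix by $-\sigma_e(w)e_d|_{x_d=0}=e^{zt+ik\cdot x'}\Lambda(z,k)h$. It is computed in Lemma \ref{DN} and extends continuously to $\re z\ge0$. Put
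\[
M(x';z,k)=\Lambda(z,k)+B(x';z,k).
\]

\begin{definition}
The state is {\bf stable} if $\det M\neq0$ for all $(z,k)\ne0$ with $\re z\ge0$ and $k\in\R^{d-1}$. It is {\bf unstable} if $\det M=0$ for some $(z,k)$ with $\re z>0$. Otherwise it is {\bf neutral}.
\end{definition}

\subsection{Statement of the results}

\begin{theorem}[Well-posedness]\label{WP}
Let the data $\cD$ be compatible. In Problem (D), assume that the state is stable at every point of $\Gamma$. Then there are $T>0$ and exactly one smooth solution on $[0,T]$.

Moreover, for each integer $m\ge4$ there are $T_m\in(0,T]$, $m'$ and $C$ with the following property. All compatible data $\cD'$ that are close enough to $\cD$ in $C^{m'}$ have a smooth solution on $[0,T_m]$, and for suitable maps $\Psi,\Psi'$,
\[
\|\eta'-\eta\|_{H^{m+1/2}}+\|p'-p\|_{H^{m-1/2}}+\|\Psi'-\Psi\|_{H^{m+1}}+\|v'-v\|_{H^m}\le C\|\cD'-\cD\|_{C^{m'}} .
\]
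The norms on the left are taken in time and space, over $0<t<T_m$. If only the forces are changed, and by flat functions, one may take $m'=m+2$.
\end{theorem}

\begin{theorem}[Ill-posedness]\label{IP}
In Problem (D), let the data be compatible and let the state be unstable at some point. There is an absolute constant $r_0$ such that the following holds for every integer $r\ge r_0$. There are times $t_N\to0$ and smooth solutions on $[0,t_N]$, all with the given initial data, whose forces $f^N$ differ from $f=(f_b,f_p,f_f)$ by flat functions and satisfy
\[
\|f^N-f\|_{C^{2r-r_0}}\to0,\qquad\text{while}\qquad\|\eta^N(t_N)\|_{H^r(\Omega_b)}\to\infty .
\]
\end{theorem}

By Theorem \ref{WP} with $m=r$, this cannot happen for stable data once $r\ge r_0+2$. The next theorem makes the dichotomy explicit. Let $c_s=\sqrt{\mu_e/\rho_b}$ and $c_p=\sqrt{(\lambda_e+2\mu_e)/\rho_b}$ be the two wave speeds. We call a state {\bf horizontal} if $\partial_j\Phi_0=e_j$ for $j<d$.

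\begin{theorem}[Thresholds]\label{TH}
Stability and instability are open conditions on the state.
\begin{enumerate}
\item A state with $V=0$, $P=0$ and $n\cdot e_d\ne0$ is stable.
\item Let $P_*=2\mu_e(\lambda_e+\mu_e)/(\lambda_e+3\mu_e)$. A horizontal state with $V=0$ is stable if $-P_*<P<2\mu_e$ and $P\ne\mu_e$. It is unstable if $P<-P_*$ or $P>2\mu_e$.
\item Let $\tilde\beta=\beta/\sqrt{\rho_b\mu_e}$. With $a=\sqrt{1-\tau^2c_s^2/c_p^2}$, $b=\sqrt{1-\tau^2}$ and $\theta=\tau^2/(1-ab)$, the equation
\begin{equation}\label{crit}
\theta-\frac{4(\theta-1)}{\tau^2}=\tilde\beta^2\frac{ab}{(a+b)^2}
\end{equation}
has exactly one root $\tau\in(0,1)$. At this root put
\[
V_c=c_s\frac{\tau b}{a+b},\qquad V_*=c_s\min\{1,\tilde\beta^{-1},2\tilde\beta^{-2}\}.
\]
Then $0<V_c<V_*$. A horizontal state with $P=0$ and $V\cdot e_d=0$ is stable if $|V|<V_c$. For $d=3$ it is unstable whenever $|V|>V_c$. For $d=2$ it is unstable if $V_c<|V|<V_*$.
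\end{enumerate}
\end{theorem}

By part 1, Problem (D) is well-posed whenever the initial interface is a graph on which $V$ and $P$ are small enough. In part 3, the critical shear stress satisfies $\beta V_c<\mu_e\min\{\tilde\beta/2,\,2/\tilde\beta\}$. For $\lambda_e=\mu_e$ and $\beta\to0$ one finds $V_c\approx0.29\,c_s$.

\begin{remark}[Both cases occur without forces]
Take horizontal vectors $V,u_\Gamma$ and a number $p_\Gamma$ with $P=(1-\alpha)p_\Gamma-\frac12|u_\Gamma|^2<\lambda_e+2\mu_e$. Then
\[
\eta=t(u_\Gamma+V)+x_d\Big(\frac{\beta V}{\mu_e}-\frac{Pe_d}{\lambda_e+2\mu_e}\Big),\quad p=p_\Gamma,\quad u=u_\Gamma+\frac{\beta x_d}{\nu}V,\quad \pi=p_\Gamma-\tfrac12|u_\Gamma|^2
\]
solves the unforced Problem (D) near the interface. Choose initial data that depend only on $x_d$, agree with this solution near $\Gamma$, vanish near the walls, and have $u_0\cdot e_d=0$ and $\partial_d\eta_0\cdot e_d>-1$. In the recursion of Lemma \ref{jets} the fluid pressure is then constant and everything else is local. So the data are compatible. They remain so if $(\eta_0,\xi_0,p_0)$ is changed on a compact subset of $\Omega_b$, as long as $\Phi_0$ remains an embedding. The choice $u_\Gamma=0$, $p_\Gamma=0$ realizes every state in part 3.
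\end{remark}

\section{Analysis of the stability condition}

\begin{lemma}\label{DN}
Let $a=\sqrt{|k|^2+z^2/c_p^2}$ and $b=\sqrt{|k|^2+z^2/c_s^2}$, with positive real parts for $\re z>0$, and let $\theta=\rho_bz^2/(ab-|k|^2)$. For $k\neq0$, $\Lambda$ acts on the plane with basis $(k/|k|,e_d)$ by the matrix
\begin{equation}\label{Lam}
\begin{pmatrix}\theta a& i|k|(\theta-2\mu_e)\\ -i|k|(\theta-2\mu_e)&\theta b\end{pmatrix},
\end{equation}
and, if $d=3$, on the orthogonal direction by $\mu_eb$. The function $\Lambda$ is holomorphic in $\re z>0$, homogeneous of degree one, and continuous on $\{\re z\ge0\}$, and $\theta\ne0$ there. For $k\ne0$ and $\re z\ge0$,
\begin{equation}\label{pos}
\re\big(\bar z\,h^*\Lambda(z,k)h\big)\ge(\re z)\,h^*\Lambda(0,k)h .
\end{equation}
\end{lemma}

\begin{proof}
The decaying solutions in the plane are spanned by $(i|k|,-a)e^{-ax_d}$ and $(b,i|k|)e^{-bx_d}$. Their tractions at $x_d=0$ are $\mu_e(-2i|k|a,\,b^2+|k|^2)$ and $\mu_e(-b^2-|k|^2,\,-2i|k|b)$. This gives \eqref{Lam}. The remaining solution is a multiple of $e^{-bx_d}$.

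If $a^2b^2=|k|^4$, then either $z=0$, or $z^2=-(c_p^2+c_s^2)|k|^2$ and $ab=-|k|^2$. So $ab\ne|k|^2$ for $z\ne0$. Near $z=0$ we use
\[
\theta=\frac{\rho_b(ab+|k|^2)}{|k|^2(c_p^{-2}+c_s^{-2})+z^2c_p^{-2}c_s^{-2}} .
\]
Thus $\theta$ is continuous and nonzero away from $(z,k)=0$. At $k=0$ we have $\theta a=\mu_eb$, so $\Lambda$ is continuous there as well.

Let $\mathcal E(W)=\int(2\mu_e|D(W)|^2+\lambda_e|\dv W|^2)\,dx_d$, with $\nabla'$ replaced by $ik$. For $\re z>0$, integration by parts shows that the left side of \eqref{pos} equals $\re z\,(\rho_b|z|^2\|W\|^2+\mathcal E(W))$. For real $z>0$, the number $h^*\Lambda h$ is the minimum of $\rho_bz^2\|W\|^2+\mathcal E(W)$ under the constraint $W(0)=h$. Letting $z\downarrow0$ gives $\mathcal E(W)\ge h^*\Lambda(0,k)h$ for every such $W$. This proves \eqref{pos} for $\re z>0$, and the rest follows by continuity.
\end{proof}

For every state,
\begin{equation}\label{kzero}
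M(x';z,0)=z\big(\rho_b\,\mathrm{diag}(c_s,\dots,c_s,c_p)+\beta\cJ\Pi\big)
\end{equation}
is $z$ times a positive definite matrix. By homogeneity, $M(x';z,k)/z$ tends to that matrix as $|z|\to\infty$. In particular, $\det M(x';\cdot,k)$ does not vanish identically.

\begin{proof}[Proof of Theorem \ref{TH}]
Stability is open by compactness of the half-sphere, and instability is open by Hurwitz's theorem. By \eqref{kzero} we may assume $k\ne0$. At $z=0$ we have $\theta=\mu_e+P_*/2$. For a horizontal state with $V=0$, the matrix $M$ is obtained from $\Lambda$ by replacing $\theta-2\mu_e$ with $\theta-2\mu_e+P$ in \eqref{Lam} and adding $\beta z\Pi$. So $M(0,k)$ is Hermitian, with eigenvalues
\begin{equation}\label{eig}
(2\mu_e-P)|k|,\qquad(P_*+P)|k|,\qquad\text{and, if }d=3,\quad\mu_e|k| .
\end{equation}
In particular, $\Lambda(0,k)$ is positive definite.

\medskip\noindent{\bf Part 1.} Here $M=\Lambda+\beta\cJ z\Pi$. Suppose that $Mh=0$ with $h\ne0$. By \eqref{pos}, we must have $z=i\tau\ne0$ and $\Pi h=0$. Hence $\Lambda n=0$.

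If $|\tau|\le c_s|k|$, then $a,b,\theta$ are real. Since $n$ is real and $n\cdot e_d\ne0$, the two rows of \eqref{Lam} give $\theta=2\mu_e$ and $b=0$. But $b=0$ implies $\theta=\mu_e$.

If $|\tau|>c_s|k|$, then $b$ is imaginary and nonzero. The determinant of \eqref{Lam} is
\[
\frac{(\rho_bz^2+2\mu_e|k|^2)^2-4\mu_e^2|k|^2ab}{ab-|k|^2}.
\]
The numerator is not real if $a>0$. It equals $\lambda_e^2|k|^4$ if $a=0$. It is positive if $a$ is imaginary, because then $ab<0$. So $\Lambda n\ne0$ in all cases.

\medskip\noindent{\bf Part 2.} The term containing $P$ is Hermitian, so \eqref{pos} gives
\[
\re(\bar z\,h^*Mh)\ge(\re z)\,h^*M(0,k)h+\beta|z|^2|\Pi h|^2 .
\]
If $-P_*<P<2\mu_e$, a null vector requires $z=i\tau\ne0$ and $h\parallel e_d$. Then $\theta b=0$ and $\theta-2\mu_e+P=0$, which forces $P=\mu_e$.

If $P$ lies outside the closed interval, then $M(z,k)$ is Hermitian for real $z\ge0$. It has a negative eigenvalue at $z=0$ by \eqref{eig}, and it is positive definite for large $z$. So it is singular for some $z>0$.

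\medskip\noindent{\bf Part 3.} By scaling we may take $\rho_b=\mu_e=|k|=1$, so that $\beta=\tilde\beta$ and $c_p^2>2$. Write $V\cdot k=-\mathsf v$. For $d=3$ the matrix $M$ is block triangular, and its scalar block $b+\beta z$ does not vanish for $\re z\ge0$. So in both dimensions we must study
\[
\Delta(z,\mathsf v)=\det\big(H(z)-i\beta\mathsf vI\big),\qquad H(z)=\begin{pmatrix}\theta a+\beta z&i(\theta-2)\\-i(\theta-2)&\theta b\end{pmatrix}.
\]
Since $\Delta(\bar z,-\mathsf v)=\overline{\Delta(z,\mathsf v)}$, we may take $\mathsf v>0$. We first locate the zeros $z=i\tau$. There are none at $\tau=0$, because $H(0)$ is positive definite. There are none for $\tau<0$, because then $\re(\bar z\,h^*(H-i\beta\mathsf v)h)\ge\beta|\tau|\mathsf v|h|^2$ by \eqref{pos}. For $\tau>0$ we have $\theta=\tau^2/(1-ab)$ and
\begin{equation}\label{Delta}
\Delta=\theta\big[4-\tau^2+i\beta\big(b(\tau-\mathsf v)-a\mathsf v\big)\big]-4+\beta^2\mathsf v(\tau-\mathsf v).
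\end{equation}

\emph{The range $0<\tau\le1$.} Here $a,b,\theta$ are real. The imaginary part of $\Delta=0$ gives $\mathsf v=\tau b/(a+b)$. The real part then gives \eqref{crit}.

Let $g$ be the left side of \eqref{crit}, as a function of $\tau^2$. The product $ab$ is concave in $\tau^2$ and equals $1$ at $\tau=0$, so $\theta$ is nonincreasing. Also $\theta>1$ for $\tau<1$, because $ab>b^2$, and $\theta(0)>1$. Hence
\[
g'=\theta'(1-4\tau^{-2})+4(\theta-1)\tau^{-4}>0,
\]
and $g$ increases from $-\infty$ to $1$. The right side of \eqref{crit} decreases to $0$, because $b/a$ does. So there is exactly one root. It lies in $(0,1)$ and has $0<g<1$. At this root,
\[
V_c<\tfrac12,\qquad\beta^2V_c^2=g\tau^2\frac ba<1,\qquad\beta^2V_c=g\tau\frac{a+b}{a}<2 .
\]
Thus $V_c<V_*$.

\emph{The range $1<\tau<c_p$.} Here $a>0$ and $b=ib'$ with $b'=\sqrt{\tau^2-1}$. Put $X=\beta\mathsf v/b'$ and $Y=\beta b'(\tau-\mathsf v)$. Multiply \eqref{Delta} by $1-ab$ and separate real and imaginary parts. Then $\Delta=0$ becomes
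\[
4-XY=\tau^2X,\qquad X+Y=4-\tau^2 .
\]
Eliminating $Y$ gives $(X-2)^2=0$. Hence $\beta\mathsf v=2b'$ and $\beta b'=\tau$, so $\mathsf v=2\tau/\beta^2>V_*$.

\emph{The range $\tau\ge c_p$.} Here $a=ia'$ and $b=ib'$ with $0\le a'<b'$, and
\[
-\Delta=\big(\theta a'+\beta(\tau-\mathsf v)\big)(\theta b'-\beta\mathsf v)+(\theta-2)^2 .
\]
We have $\theta b'=\tau^2b'/(1+a'b')\ge b'>1$. If $\mathsf v<V_*$, both factors are positive, so $\Delta\ne0$.

\smallskip
Thus $V_c$ is the only value in $[0,V_*)$ for which $\Delta$ vanishes on the imaginary axis. By \eqref{kzero}, no zero enters from infinity. So the number of zeros in $\re z>0$ is constant on $[0,V_c)$ and on $(V_c,V_*)$. On the first interval it is $0$, by Part 1. By Hurwitz's theorem it is also $0$ at $V_c$.

It remains to show that it is positive on the second interval. The eigenvalues of $H(0)$ are positive. The matrix $H(i)$ has determinant $-1$ and a trace with positive real part, so one of its eigenvalues has negative real part. Hence, for small $\gamma>0$, there is $\tau_\gamma\in[0,1]$ such that $H(\gamma+i\tau_\gamma)$ has a purely imaginary eigenvalue $i\beta\mathsf v_\gamma$. Every limit point of $(\tau_\gamma,\mathsf v_\gamma)$ as $\gamma\to0$ is a zero of $\Delta(i\tau,\mathsf v)$ with $0\le\tau\le1$. The analysis of that range applies to all real $\mathsf v$, so $\mathsf v_\gamma\to V_c$. Since $\Delta(\gamma+i\tau_\gamma,\mathsf v_\gamma)=0$, we must have $\mathsf v_\gamma>V_c$, as required.

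Finally, as $k$ runs over the unit vectors, $\mathsf v$ takes the values $\pm|V|$ if $d=2$, and all values in $[-|V|,|V|]$ if $d=3$. This proves Part 3.
\end{proof}

\section{The linear subproblems}\label{lin}

\subsection{Functional spaces}

Fix an integer $m\ge4$ and put $s=m-\frac12$. For $\gamma\ge1$, let $\hat f(z)$ denote the Laplace transform in $t\in\R$, with $z=\gamma+i\tau$. For $\Omega=\Omega_b$ or $\Omega_f$ and $r\ge0$, put
\[
\|f\|_r^2=\int_\R\Big(|z|^{2r}\|\hat f\|_{L^2(\Omega)}^2+\|\hat f\|_{H^r(\Omega)}^2\Big)d\tau .
\]
We write $|f|_r$ for the same norm on $\Gamma$. These are norms on $e^{\gamma t}H^r(\R\times\Omega)$ and $e^{\gamma t}H^r(\R\times\Gamma)$, and they interpolate uniformly in $\gamma$. {\bf All constants below are independent of $\gamma$.} We use the four norms
\begin{align*}
\|w\|_b&=\gamma^{1/2}\|w\|_{s+1}+|w|_{s+1},&\|p\|_p&=\gamma^{1/2}\|p\|_s+\|\nabla p\|_s,\\
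\|v\|_f&=\|v\|_m+\|\nabla^2v\|_{m-1},&\|G\|_*&=\|G\|_s+\|\nabla G\|_{m-1}.
\end{align*}
We have $\|f\|_{r'}\le C\gamma^{r'-r}\|f\|_r$ for $r'\le r$, and the trace inequality $|f|_s^2\le C\|f\|_s(\|f\|_s+\|\nabla f\|_s)$. Together with $\|\nabla\hat v\|_{L^2}^2\le C\|\hat v\|_{L^2}\|\hat v\|_{H^2}$, they give
\begin{equation}\label{gain}
\begin{gathered}
\|\nabla v\|_*+\gamma^{1/2}\|v\|_*+\gamma^{1/4}|v|_s\le C\|v\|_f,\\
\gamma^{1/4}|p|_s\le C\|p\|_p,\qquad\|G\|_*\le C\|G\|_m .
\end{gathered}
\end{equation}
If $\phi$ is smooth with bounded derivatives, the Leibniz rule and interpolation give
\begin{equation}\label{mult}
\|\phi f\|\le\big(C\|\phi\|_{L^\infty}+C_\phi\gamma^{-1/2}\big)\|f\|
\end{equation}
for each of the norms $\|\cdot\|_r$, $|\cdot|_r$ and $\|\cdot\|_*$.

Let $\varrho\in C_c^\infty((0,1)\times\R^{d-1})$ have integral one. We extend functions from $\Gamma$ to $\Omega_f$ by
\[
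(Eh)(t,x)=\vartheta(x_d)\int h(t-|x_d|t_1,\,x'-|x_d|y)\,\varrho(t_1,y)\,dt_1\,dy .
\]
This operator uses only past values of $h$ and commutes with translations in $(t,x')$. Its symbol is $\vartheta(x_d)\hat\varrho(|x_d|z,|x_d|k)$, where $\hat\varrho$ is rapidly decreasing in $\re z\ge0$. Integrating in $x_d$, we obtain
\begin{equation}\label{E}
\|Eh\|_m\le C|h|_s,\qquad\|Eh\|_{m+1}\le C|h|_{s+1}.
\end{equation}

\subsection{The elastic subproblem}

Consider
\begin{equation}\label{Lb}
\rho_b\partial_{tt}w-\dv\sigma_e(w)=f\ \text{ in }\Omega_b,\qquad w=0\ \text{ on }\Gamma_b,
\end{equation}
with one of the following conditions on $\Gamma$:
\begin{align*}
\text{(D)}&\qquad-\sigma_e(w)e_d+Bw=g,\\
\text{(P)}&\qquad w=\omega e_d,\quad\rho_p\partial_{tt}\omega+\Delta^2\omega+e_d\cdot(-\sigma_e(w)e_d+Bw)=g .
\end{align*}

\begin{lemma}\label{elastic}
In case (D), assume that the state is stable at every point. For large $\gamma$ there is a unique solution, and
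\[
\|w\|_b\le C\big(\gamma^{-1/2}\|f\|_s+|g|_s\big).
\]
\end{lemma}

\begin{proof}
{\bf Step 1 (The Dirichlet problem).} Transform in $(t,x')$ and put $\zeta=(|z|^2+|k|^2)^{1/2}$. The equation becomes
\[
\rho_bz^2w-\mathsf A_2w''-i\mathsf A_1(k)w'+\mathsf A_0(k)w=f .
\]
The matrices are real and symmetric, $\mathsf A_2$ is positive definite, and $\mathsf A_1,\mathsf A_0$ are homogeneous of degrees one and two. We consider this equation on $(0,R)$ with $w(R)=0$, or on $(0,\infty)$. Given $w(0)$, it has a unique $H^1$ solution by the Lax-Milgram lemma. Let $\mathcal I=\gamma(\zeta^2\|w\|_{L^2}^2+\|w'\|_{L^2}^2)$.

Integration by parts gives $\mathcal E(w)\ge\mu_e(\|w'\|_{L^2}^2+|k|^2\|w\|_{L^2}^2)-C|k||w(0)|^2$. Testing the equation with $zw$ and taking real parts, we therefore get
\[
\mathcal I\le C\big(\gamma^{-1}\|f\|_{L^2}^2+\zeta|w(0)||w'(0)|+\zeta^2|w(0)|^2\big).
\]
Next we test with $\vartheta w'$ and take real parts. The term with $\mathsf A_1$ drops out, and $|\im z^2|\le2\gamma|z|$. This gives
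\[
|w'(0)|^2\le C\big(\mathcal I+\gamma^{-1}\|f\|_{L^2}^2+\zeta^2|w(0)|^2\big).
\]
Combining the two estimates,
\begin{equation}\label{ode}
\mathcal I+|w'(0)|^2\le C\big(\gamma^{-1}\|f\|_{L^2}^2+\zeta^2|w(0)|^2\big).
\end{equation}
We multiply by $\zeta^{2r}$ and read the higher derivatives in $x_d$ from the equation. For integers $r\ge0$ this yields
\begin{equation}\label{dir}
\gamma^{1/2}\|w\|_{r+1}+|\partial_dw|_r\le C\big(\gamma^{-1/2}\|f\|_r+|w|_{r+1}\big).
\end{equation}
By interpolation, \eqref{dir} also holds for $r=s$.

\medskip\noindent{\bf Step 2 (Reduction to the interface).} Let $\Lambda_R$ be the Dirichlet-to-Neumann matrix of the interval $(0,R)$. If $W$ is the decaying solution on the half-line with $W(0)=h$, then $\vartheta W$ solves the equation on $(0,R)$ with a source of $L^2$ norm at most $C\gamma^{-1/2}\zeta|h|$, by \eqref{ode}. Applying \eqref{ode} to the difference between $\vartheta W$ and the solution on $(0,R)$, we find
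\begin{equation}\label{slab}
|\Lambda_R-\Lambda|\le C\zeta/\gamma .
\end{equation}
By \eqref{dir}, we may subtract the solution with source $f$ and zero boundary values. It then remains to solve an equation for $h=w|_\Gamma$ with the estimate $|h|_{s+1}\le C|g|_s$. For fixed $z$, let $H_z^r$ be $H^r(\Gamma)$ with the Fourier weight $\zeta^r$.

\medskip\noindent{\bf Step 3 (The plate).} For $\gamma\ge1$,
\[
\big|\rho_pz^2+|k|^4\big|\ge|z|^{-1}\re\big(\bar z(\rho_pz^2+|k|^4)\big)=\gamma\Big(\rho_p|z|+\frac{|k|^4}{|z|}\Big)\ge c\gamma\zeta .
\]
The operator $\Lambda_R+B$ is bounded from $H_z^{s+1}$ to $H_z^s$ uniformly in $z$. A Neumann series solves the equation when $\gamma$ is large.

\medskip\noindent{\bf Step 4 (Direct contact).} By \eqref{slab}, it suffices to invert $\mathcal M=\Lambda(z,D')+B$ from $H_z^{s+1}$ to $H_z^s$ with a uniform bound, where $D'=-i\nabla'$. By stability, homogeneity and compactness,
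\[
M(x';z,k)^{-1}=\sum_{l\in\mathbb Z^{d-1}}e^{il\cdot x'}q_l(z,k),\qquad|q_l(z,k)|\le C_j\langle l\rangle^{-j}\zeta^{-1}\quad\text{for all }j.
\]
So $\mathcal Q=\sum_le^{il\cdot x'}q_l(z,D')$ is uniformly bounded from $H_z^s$ to $H_z^{s+1}$. Since $B$ is linear in $(z,k)$,
\[
\mathcal M\mathcal Q-I=\sum_le^{il\cdot x'}\big[\Lambda(z,D'+l)-\Lambda(z,D')+B(x';0,l)\big]q_l(z,D').
\]
The $l$-th term has norm at most $C_j\langle l\rangle^{s+1-j}$ on $H_z^s$. For fixed $l$, its norm tends to zero as $\gamma\to\infty$, uniformly in $\tau$, because $\Lambda$ is homogeneous and uniformly continuous near the unit half-sphere. By dominated convergence, $\|\mathcal M\mathcal Q-I\|\le\frac12$ for large $\gamma$. This gives a uniformly bounded right inverse.

The formal adjoint of $\mathcal M$ has the same form, with symbol $M^*$, up to a bounded multiplication operator. The same argument shows that it maps $H^1(\Gamma)$ onto $L^2(\Gamma)$. Hence $\mathcal M$ is injective.
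\end{proof}

\subsection{The pore pressure subproblem}

With $K_0=K|_{t=0}$, consider
\begin{equation}\label{Lp}
c_0\partial_tp-\dv(K_0\nabla p+F)=f\ \text{ in }\Omega_b,\quad e_d\cdot(K_0\nabla p+F)=g\ \text{ on }\Gamma,\quad p=0\ \text{ on }\Gamma_b .
\end{equation}

\begin{lemma}\label{pore}
There is a unique solution, and $\|p\|_p\le C(\|f\|_s+\|F\|_s+|g|_s)$.
\end{lemma}

\begin{proof}
The Lax-Milgram lemma gives
\[
|z|^{1/2}\|\hat p\|_{L^2}+\|\hat p\|_{H^1}\le C\big(\|\hat f\|_{L^2}+\|\hat F\|_{L^2}+\|\hat g\|_{L^2}\big).
\]
For $j\ge1$, elliptic regularity gives
\[
\|\hat p\|_{H^{j+1}}\le C\big(|z|\|\hat p\|_{H^{j-1}}+\|\hat f\|_{H^j}+\|\hat F\|_{H^j}+\|\hat g\|_{H^j}\big).
\]
Multiply by $|z|^{r-j}$ and use induction on $j\le r$. This proves the estimate with any positive integer $r$ in place of $s$. Interpolation completes the proof.
\end{proof}

\subsection{The fluid subproblem}

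A subscript $0$ denotes the value at $t=0$. Consider
\begin{equation}\label{Lf}
\begin{gathered}
\nabla\Psi_0^T\big[\partial_tv-2\nu\dv^{\Psi_0}D^{\Psi_0}(v)\big]+\nabla\pi=f,\qquad\dv(A_{f,0}^Tv)=\dv h\quad\text{in }\Omega_f,\\
2\nu Q_0D^{\Psi_0}(v)n_0-\pi e_d=G\ \text{ on }\Gamma,\qquad v=0\ \text{ on }\Gamma_f ,
\end{gathered}
\end{equation}
where $G$ is given on $\Omega_f$ and $h=0$ on $\Gamma_f$.

\begin{lemma}\label{stokes}
There is a unique solution, and
\[
\|v\|_f+\|\pi\|_{m-1}+\|\nabla\pi\|_{m-1}\le C\big(\|f\|_{m-1}+\|h\|_m+\|\nabla\dv h\|_{m-1}+\|G\|_*\big).
\]
\end{lemma}

\begin{proof}
We pass to $\Omega_f(0)$, using the Piola transform for $h$, and take the Laplace transform. We omit the hats. The problem becomes
\[
zv-\dv\sigma_f=f,\qquad\dv v=\dv h,\qquad\sigma_fn=G\ \text{ on }\Gamma(0),\qquad v=0\ \text{ on }\Gamma_f .
\]
We use the classical regularity theorem for the steady Stokes system in a smooth bounded domain, with traction data on one boundary component and no slip on the other \cite{ADN,Bea}. For $j\ge0$ it gives
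\begin{equation}\label{steady}
\|v\|_{H^{j+2}}+\|\pi\|_{H^{j+1}}\le C\big(\|f-zv\|_{H^j}+\|\dv h\|_{H^{j+1}}+\|G\|_{H^{j+1}}\big).
\end{equation}
It suffices to prove
\begin{equation}\label{res}
|z|\|v\|_{L^2}\le C\big(\|f\|_{L^2}+|z|\|h\|_{L^2}+\|\dv h\|_{H^1}+\|G\|_{H^1}+|z|^{1/2}\|G\|_{L^2}\big).
\end{equation}
Indeed, the lemma then follows on multiplying \eqref{steady} by $|z|^{m-1-j}$ and using induction on $j\le m-1$.

Suppose first that $h=0$. By Korn's inequality, the Lax-Milgram lemma applies on divergence-free fields. Let $\mathcal I^2=|z|\|v\|_{L^2}^2+\|v\|_{H^1}^2$. Testing with $v$ and using $\|v\|_{L^2(\Gamma(0))}\le C|z|^{-1/4}\mathcal I$, we get
\[
|z|\|v\|_{L^2}\le|z|^{1/2}\mathcal I\le C\big(\|f\|_{L^2}+|z|^{1/4}\|G\|_{L^2(\Gamma(0))}\big).
\]
The trace inequality gives \eqref{res}.

For general $h$, solve $\Delta\phi=\dv h$ with $\phi=0$ on $\Gamma(0)$ and $\partial_d\phi=0$ on $\Gamma_f$. Then $\|\nabla\phi\|_{L^2}\le\|h\|_{L^2}$ and $\|\nabla\phi\|_{H^2}\le C\|\dv h\|_{H^1}$. Let $g$ be the trace of $\nabla\phi$ on $\Gamma_f$, which is tangential. Let $\Theta$ have tangential Fourier coefficients $g_k\,y\,e^{-(|z|^{1/2}+|k|)y}$, cut off near the wall, where $y$ is the distance to $\Gamma_f$. The field $v_1=(\partial_y\Theta,-\dv'\Theta)$ is divergence free, has trace $g$, and satisfies
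\[
|z|\|v_1\|_{L^2}+\|v_1\|_{H^2}\le C\big(|z|^{3/4}\|g\|_{L^2}+\|g\|_{H^{3/2}}\big)\le C\big(|z|\|\nabla\phi\|_{L^2}+\|\nabla\phi\|_{H^2}\big).
\]
Subtracting $\nabla\phi-v_1$ from $v$ reduces \eqref{res} to the case $h=0$.
\end{proof}

\begin{remark}[Causality]\label{causal}
The three solution operators are holomorphic in $z$, and their bounds hold for all large $\gamma$. By the Paley-Wiener theorem, if the data vanish for $t<t_1$, then so does the solution. Multiplying by a cutoff in time, we also see that a function in the solution class which satisfies the homogeneous equations for $t<t_1$ vanishes there.
\end{remark}

\section{Proof of well-posedness}

\subsection{The fixed point problem}

Let $X$ be the space of triples $W=(w,\tilde p,\tilde v)$ that satisfy the wall conditions, with $w$ vertical on $\Gamma$ in Problem (P), and that have finite norm
\[
\|W\|_X=\gamma^{1/8}\|w\|_b+\|\tilde p\|_p+\|\tilde v\|_f .
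\]
We look for a solution of the form
\[
\eta=\eta_a+w,\quad p=p_a+\tilde p,\quad v=v_a+\tilde v,\quad\pi=\pi_a+\tilde\pi,\quad\Psi=\Psi_a+\psi,\quad\psi=E(w|_\Gamma).
\]
Insert this into the reference system, and keep on the left only the three operators of Section \ref{lin}. The right sides take the form $r_a+\cR(W)$. Here $r_a$ is the flat error of $U_a$, and $\cR(0)=0$. The pressure $\tilde\pi$ does not occur in $\cR$. Each component of $\cR(W)$ is a smooth function of $(t,x)$ and of the following arguments.

\begin{center}
\begin{tabular}{lll}
subproblem&component&arguments\\\hline
elastic&$f$&$\nabla w,\ \nabla\tilde p$\\
&$g$&traces of $\partial_tw,\ \nabla'w,\ \tilde p,\ \tilde v$\\
pore pressure&$F$&$\partial_tw,\ \nabla w,\ \nabla\tilde p$\\
&$g$&traces of $\partial_tw,\ \nabla'w,\ \tilde v$\\
fluid&$f$&$\psi,\ \partial_t\psi,\ \nabla\psi,\ \nabla^2\psi,\ \tilde v,\ \partial_t\tilde v,\ \nabla\tilde v,\ \nabla^2\tilde v$\\
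&$h$&$\nabla\psi,\ \tilde v$\\
&$\dv h$&$\nabla\psi,\ \nabla\tilde v$\\
&$G$&$\partial_t\psi,\ \nabla\psi,\ \tilde v,\ \nabla\tilde v,\ E(\tilde p|_\Gamma)$
\end{tabular}
\end{center}

The divergence datum is $h=A_{f,0}^T\tilde v-A_f^Tv+(A_f^Tv)|_{U=U_a}$, which vanishes on $\Gamma_f$. The form of the elastic datum $g$ is the essential consequence of \eqref{T}. It contains no derivative of $\tilde p$ or $\tilde v$, and no normal derivative of $w$.

Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put $\chi_\varepsilon=\chi(t/\varepsilon)$. Let $S$ be the solution operator of the three subproblems. For $0<\delta\le\varepsilon$, define
\[
\cK(W)=S\big[\chi_\delta\mathbf 1_{t>0}\,r_a+\chi_\varepsilon\cR(W)\big].
\]
A fixed point of $\cK$ that vanishes for $t<0$ solves the reference system on $[0,\delta]$.

\subsection{Existence}

{\bf Step 1 (The linear part).} Let $\cR_1$ be the derivative of $\cR$ at $0$. By the choice of the frozen operators, the following coefficients of $\cR_1$ vanish at $t=0$:
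\begin{itemize}
\item those of $\partial_tw$ and $\nabla'w$ in the elastic datum $g$;
\item that of $\nabla\tilde p$ in $F$;
\item those of $\partial_t\tilde v$ and $\nabla^2\tilde v$ in the fluid datum $f$, of $\tilde v$ in $h$, and of $\nabla\tilde v$ in $\dv h$ and $G$.
\end{itemize}
These coefficients are $O(\varepsilon)$ on the support of $\chi_\varepsilon$. Let $(w^+,p^+,v^+)=S[\chi_\varepsilon\cR_1W]$. Lemmas \ref{elastic}--\ref{stokes} and \eqref{gain}--\eqref{E} give
\begin{align*}
\|w^+\|_b&\le C\varepsilon\|w\|_b+C_\varepsilon\gamma^{-1/4}\big(\|w\|_b+\|\tilde p\|_p+\|\tilde v\|_f\big),\\
\|p^+\|_p+\|v^+\|_f&\le C_\varepsilon\|w\|_b+\big(C\varepsilon+C_\varepsilon\gamma^{-1/4}\big)\big(\|\tilde p\|_p+\|\tilde v\|_f\big),
\end{align*}
with $C$ independent of $\varepsilon$. The only term that is not small is $C_\varepsilon\|w\|_b$. This is the triangular structure, and the weight $\gamma^{1/8}$ in $X$ compensates for it:
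\[
\|S\chi_\varepsilon\cR_1\|_{X\to X}\le C\varepsilon+C_\varepsilon\gamma^{-1/8}.
\]
We fix first $\varepsilon$ and then $\gamma$ so that this norm is at most $\frac14$.

\medskip\noindent{\bf Step 2 (The nonlinear part).} On the support of $\chi_\varepsilon$ the weight $e^{-\gamma t}$ plays no role. Recall that if $r$ exceeds half the dimension, then $H^r$ is an algebra of bounded functions, and composition with a smooth function is a smooth map on it \cite{RS}. Since $m\ge4$, this applies to $H^{m-1}$, $H^s$ and $H^m$ in space-time. By the chain rule it also applies to the space with norm $\|\cdot\|_*$.

By \eqref{gain} and \eqref{E}, each argument in the table is controlled by $\|W\|_X$ in the norm in which the corresponding component is measured. For $\dv h$ we use the norm $\|\cdot\|_*$. Hence $W\mapsto S\chi_\varepsilon\cR(W)$ is smooth near $0\in X$. By Step 1, its Lipschitz constant is at most $\frac12$ on a closed ball $\mathcal B$ of some radius $\rho>0$.

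\medskip\noindent{\bf Step 3 (The source).} Since $r_a$ is flat, $\chi_\delta\mathbf 1_{t>0}\,r_a$ is smooth and tends to zero in every norm as $\delta\to0$. Choose $\delta$ so that $\|\cK(0)\|_X\le\rho/4$. Then $\cK$ is a contraction of $\mathcal B$, and its fixed point satisfies $\|W\|_X\le\rho/2$.

The iterates $\cK^j(0)$ vanish for $t<0$ by Remark \ref{causal}, and hence so does $W$. If $\rho$ and $\delta$ are small, then $(\Phi,\Psi)$ is $C^1$ close to $(\Phi_0,\Psi_0)$ on $[0,\delta]$. So these maps are embeddings that partition the container. We have obtained a solution on $[0,T_m]$, with $T_m=\delta$.

\subsection{Smoothness}

For small $y\in\R\times\R^{d-1}$, let $W^y$ be the translate of $W$ by $y$ in $(t,x')$. It solves the same equations with translated coefficients. Move the difference between the translated and the original frozen operators to the right side. This difference involves neither $\tilde\pi$ nor the trace of $\partial_dw$, so it maps $X$ boundedly to the data spaces.

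We obtain $W^y=\cK_y(W^y)$, where $\cK_y(W)$ is smooth in $(y,W)$ and $\cK_0=\cK$. Since $W^y\to W$ in $X$ as $y\to0$, the implicit function theorem shows that $y\mapsto W^y$ is smooth. Thus all derivatives of $W$ in $(t,x')$ belong to $X$. In particular, $w|_\Gamma$ and $\Psi$ are smooth.

Let $\mathcal C^j$ be the class of functions all of whose $(t,x')$-derivatives have $j$ continuous derivatives in $x_d$. We know that $\eta,p,v\in\mathcal C^2$, and $\pi\in\mathcal C^1$ by \eqref{F1} and \eqref{I2}. Suppose that $\eta,p,v\in\mathcal C^j$ and $\pi\in\mathcal C^{j-1}$.

Solving \eqref{B1} for $\partial_d^2\eta$ gives $\eta\in\mathcal C^{j+1}$. Solving \eqref{B2} for $\partial_d^2p$ then gives $p\in\mathcal C^{j+1}$. By \eqref{F2}, $\cN\cdot\partial_dv\in\mathcal C^j$, so $\cN\cdot\partial_d^2v\in\mathcal C^{j-1}$. Then \eqref{F1} gives
\[
\nu|\cN|^2\partial_d^2v-(\det\nabla\Psi)\,\cN\,\partial_d\pi\in\mathcal C^{j-1}.
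\]
The scalar product with $\cN$ shows that $\pi\in\mathcal C^j$, and then $v\in\mathcal C^{j+1}$. By induction the solution is smooth. We let $T$ be the time obtained for $m=4$.

\subsection{Uniqueness}

Let $U'$ be another smooth solution with the same data. By Lemma \ref{jets}, $w'=\eta'-\eta_a$ is flat, and we extend it by zero to $t<0$. Let $T_*$ be the largest time up to which the two solutions agree, and suppose that $T_*<T$. Up to a time slightly beyond $T_*$, we may describe $U'$ by the map $\Psi_a+E(w'|_\Gamma)$. This defines a smooth triple $W'$, flat by Lemma \ref{jets}, such that $W'-W$ vanishes for $t\le T_*$.

For small $\delta'$, the function
\[
W''=W+\chi\big((t-T_*)/\delta'\big)(W'-W)
\]
therefore belongs to $\mathcal B$. It solves the equations for $t<T_*+\delta'$. By Remark \ref{causal}, $\cK^j(W'')=W''$ for these times and for all $j$. Since $\cK^j(W'')\to W$, the two solutions agree beyond $T_*$. This is a contradiction.

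\subsection{Dependence on the data}

Let $\cD'$ be compatible and close to $\cD$ in $C^{m'}$. We form $U_a'$ by adding to $U_a$ a high order Taylor polynomial of the difference of the two formal solutions, and a Borel remainder, which can be made arbitrarily small in any fixed norm. By Lemma \ref{jets}, if $m'$ is large, we can arrange that
\[
\|U_a'-U_a\|_{C^{m+5}}\le C\|\cD'-\cD\|_{C^{m'}} .
\]
Define $\cK'$ with the same $S,\varepsilon,\gamma,\delta$ as before. Then $\cK'-\cK$ is $O(\|\cD'-\cD\|_{C^{m'}})$ in the Lipschitz norm on $\mathcal B$. So $\cK'$ is also a contraction of $\mathcal B$, and the two fixed points differ by at most $C\|\cD'-\cD\|_{C^{m'}}$. The new solution is smooth by the argument above.

If only the forces change, and by flat functions, we take $U_a'=U_a$. Then $m+2$ derivatives of the forces suffice. This proves Theorem \ref{WP}.\qed

\section{Proof of ill-posedness}

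We may assume that the unstable point is $x'=0$. Let $\det M(0;z_0,k_0)=0$ with $\gamma_0=\re z_0>0$. By \eqref{kzero}, $k_0\ne0$. Put $r'=r-2$ and
\[
t_N=\frac{r'\log N}{\gamma_0N},\qquad\text{so that}\qquad e^{\gamma_0Nt_N}=N^{r'} .
\]
We say that a family of functions is $\mathcal O(N^j)$ if, for every $i$, its derivatives of order $i$ are bounded by $C_iN^{j+i}$ on $0\le t\le t_N$. A fixed flat function is $\mathcal O(N^{-j})$ for every $j$.

\subsection{A growing wave packet}

A {\bf profile} is a finite sum of constant vectors multiplied by functions
\[
\bar t^{\,j}\,\phi(\bar x)\,\bar r^{\,l}e^{-\mathsf q\bar r},\qquad\phi\in C_c^\infty(\R^{d-1}),\quad\re\mathsf q>0 .
\]
For a profile $F$ and large $N$, put
\[
[F]=\vartheta(x_d)\,e^{N(z_0t+ik_0\cdot x')}F\big(Nt,\,N^{1/2}x',\,N|x_d|\big).
\]
Linearize the reference system at $U_a$. We look for an approximate solution of the linearized system of the form
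\[
(w,\tilde p,\psi,\tilde v,\tilde\pi)=Z^N=\sum_{j=0}^JN^{-j/2}\Big([w_j],\ [p_j],\ [e^{-\bar r}w_j|_{\bar r=0}],\ [v_j],\ N[\pi_j]\Big).
\]
It satisfies the wall conditions, and $\psi=w$ on $\Gamma$.

Divide the linearizations of \eqref{B1}, \eqref{B2} and \eqref{F1} by $N^2$. Divide those of \eqref{F2}, \eqref{I1}, \eqref{I2} and \eqref{D} by $N$. On profiles, the derivatives act by
\[
\partial_t\to N(z_0+\partial_{\bar t}),\qquad\nabla'\to N(ik_0+N^{-1/2}\nabla_{\bar x}),\qquad\partial_d\to\pm N\partial_{\bar r}.
\]
Expand the coefficients in Taylor series at $(t,x)=0$. The system then takes the form of a series $\sum_jN^{-j/2}\cL_j$, and each $\cL_j$ maps profiles to profiles.

\begin{lemma}
The operator $\cL_0$ is onto in the class of profiles. Its kernel contains an element with $w_0=\phi(\bar x)W(\bar r)\ne0$.
\end{lemma}

\begin{proof}
The operator $\cL_0$ has constant coefficients, and $\bar x$ is a parameter. It is triangular, since $p_j,v_j,\pi_j$ do not appear in the elastic equations, and we solve for the unknowns in three stages.

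The equations for $w_j$ are the Lam\'e equation at the frequency $(z_0+\partial_{\bar t},k_0)$ and its boundary condition. At the frequency $(z_0,k_0)$, the Dirichlet problem is uniquely solvable among finite sums of the functions $\bar r^{\,l}e^{-\mathsf q\bar r}$ with $\re\mathsf q>0$. The operator $\partial_{\bar t}$ is nilpotent on each profile. So a finite Neumann series solves the Dirichlet problem at $z_0+\partial_{\bar t}$. The boundary condition then becomes
\[
M(0;z_0+\partial_{\bar t},k_0)\,h=g,
\]
where $g$ is a polynomial in $\bar t$ and $M$ stands for its Taylor series. Since $\det M(0;\cdot,k_0)\not\equiv0$, we have $\det M(0;z_0+\partial_{\bar t},k_0)=\partial_{\bar t}^{\,l}\,e(\partial_{\bar t})$ with $e(0)\ne0$. This operator is onto on polynomials. Applying the adjugate matrix, we obtain $h$.

Once $w_j$ is known, $p_j$ solves a scalar elliptic equation with a conormal boundary condition. The time derivative is of lower order and does not appear.

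Finally, after a linear change of variables, $(v_j,\pi_j)$ solves the steady Stokes system in a half-space with prescribed traction.

In the last two problems the tangential frequency is $k_0\ne0$, and both satisfy the complementing condition \cite{ADN}. They are systems of ordinary differential equations with constant coefficients, so they are solvable in the class of profiles.

For the kernel, take the decaying solution $W$ with $0\ne W(0)\in\ker M(0;z_0,k_0)$, and solve the last two problems for $p_0,v_0,\pi_0$.
\end{proof}

Starting from this element of the kernel, we choose the profiles successively so that the first $J+1$ powers of $N^{-1/2}$ cancel. Take $J=2r'+4$. On $[0,t_N]$ we have $\bar t\le C\log N$, and the exponential factor is at most $N^{r'}$. The derivatives of $\vartheta$ produce exponentially small terms. Therefore $Z^N=\mathcal O(N^{r'+2})$, and $Z^N$ satisfies the linearized system up to errors $\mathcal O(1)$.

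\subsection{From the wave packet to exact solutions}

{\bf Step 1 (The nonlinear error).} Put
\[
U^N=U_a+N^{-2r'}\big(1-\chi(Nt)\big)\re Z^N .
\]
This has the given initial data. The perturbation is $\mathcal O(N^{2-r'})$, and its derivatives up to order two are $\mathcal O(N^{4-r'})$. For large $r'$ and $N$, the maps $\Phi^N$ and $\Psi^N$ are therefore embeddings, and their derivatives up to order two are $\mathcal O(1)$.

The errors of $U^N$ in the reference system have four sources. The error of $U_a$ is flat. The linearized system has real coefficients and contributes $\mathcal O(N^{-2r'})$. The cutoff acts only where $Nt\le2$, and contributes $\mathcal O(N^{3-2r'})$. The quadratic remainder is $\mathcal O(N^{8-2r'})$. So all errors are flat and $\mathcal O(N^{8-2r'})$.

\medskip\noindent{\bf Step 2 (Removing the errors in the constraints).} We correct $U^N$ in four stages, none of which disturbs the earlier ones.
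\begin{enumerate}
\item The substitution \eqref{divcorr} makes \eqref{F2} exact.
\item Adding $x_d\vartheta(x_d)h(t,x')$ to $\eta$ does not change the trace of $\eta$, and it changes $\cT$ by $\mathsf A_2h$. We choose $h$ so that $\cT=0$.
\item Adding $x_d\vartheta(x_d)h(t,x')$ to $p$ does not change the trace of $p$. We choose this scalar $h$ so that \eqref{I1} holds.
\item Let $\varsigma=\cJ^{-1}(\det\nabla\Psi)\,x_d$, so that $\varsigma=0$ and $\nabla^\Psi\varsigma=n$ on $\Gamma$. For a field $g$ with $g\cdot n=0$ on $\Gamma$, put
\[
v_1=\dv^\Psi\big(\tfrac12\vartheta\varsigma^2(g\otimes n-n\otimes g)\big).
\]
The matrix is antisymmetric, so $\dv^\Psi v_1=0$. On $\Gamma$ we have $v_1=0$ and $2D^\Psi(v_1)n=g$. Adding such a field to $v$ removes the tangential part of the error in the fluid traction. Adding $\vartheta h$ to $\pi$ removes the normal part. Thus \eqref{I2} holds.
\end{enumerate}
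Each stage costs a fixed number of derivatives. Hence all corrections, and the remaining errors in \eqref{B1}, \eqref{B2} and \eqref{F1}, are flat and $\mathcal O(N^{C_0-2r'})$, where $C_0$ is an absolute constant.

We absorb the remaining errors into the forces. Reflection extends these forces across $\Gamma(t)$ and beyond $t_N$ with the same bounds. The corrected $U^N$ is an exact smooth solution on $[0,t_N]$, and
\[
\|f^N-f\|_{C^i}\le C_iN^{C_0+4-2r+i}.
\]
This tends to zero for $i\le2r-C_0-5$.

\medskip\noindent{\bf Step 3 (Growth).} At $t=t_N$, the leading part of $\eta^N-\eta_a$ is
\[
N^{-r'}\re\Big(e^{iN(t_N\im z_0+k_0\cdot x')}\,\phi(N^{1/2}x')\,W(Nx_d)\Big).
\]
The other terms of the wave packet are smaller by a factor $N^{-1/2}(\log N)^C$. Since $k_0\ne0$, the $H^r(\Omega_b)$ norm of the wave packet is at least
\[
cN^{r-r'}N^{-(d-1)/4-1/2}\ge cN .
\]
The correction from Step 2 has $C^r$ norm at most $CN^{C_0+4-r}$. This proves Theorem \ref{IP}, with $r_0=C_0+10$.\qed

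\section{Conclusions}

The moving-interface Navier-Stokes-Biot problem can be solved as it stands, in two and three dimensions, with a purely elastic skeleton. With a reticular plate it is locally well-posed for all smooth compatible data. In direct contact, the zeros of $\det M$ decide between well-posedness and ill-posedness, except at neutral states. In the unstable regime, surface waves grow at a rate proportional to their wavenumber. A plate or some other modification of the model at small scales is then a necessity.

Our results have the following limits. They are local in time. They use lateral periodicity, a flat reference interface and the linear elastic law of \cite{KCM}. Neutral states, such as $|V|=V_c$, are not decided, and for $d=2$ we have not classified the speeds $|V|\ge V_*$. The unstable solutions of Theorem \ref{IP} are driven by vanishing volume forces; we do not prove nonexistence for the unforced problem. Finally, the consistency theorem of \cite{KCM} assumes viscoelasticity. It remains open whether the regularized weak solutions of \cite{KCM,BCM,KCM2} converge, in the purely elastic case, to the solutions constructed here.

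\end{document}
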